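\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title{First passage percolation on log-correlated fields:\\ the exponent $3/2$ and a question of Ding and Goswami}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\varphi$ be a centered Gaussian field on an $N\times N$ box of $\Z^2$ whose covariance is within a constant of $\log\frac{N}{1+|u-v|}$, and give each vertex $v$ the weight $e^{\gamma\varphi(v)}$. For the Gaussian free field and small $\gamma$, Ding and Goswami bounded the resulting distances by $N^{1-c\gamma^{4/3}/\log\gamma^{-1}}$, and they asked whether this bound holds for every such field. We show that it does not, and we find the sharp replacement for stationary fields. Every stationary log-correlated field has distances at most $N^{1-c\gamma^{3/2}/\log\gamma^{-1}}$, and there is one whose distances are $N^{1-\gamma^{3/2+o(1)}}$. A second field, which differs from this one only by a rotation of each scale, has distances $N^{1-\gamma^{1+o(1)}}$. This is the other extreme allowed by the covariance.
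\end{abstract}

\section{Introduction}

For a log-correlated Gaussian field, the covariance up to a bounded error determines the size of the maximum and the exponents of the multiplicative chaos \cite{Kahane,DRZ}. Random distances are more delicate. Ding and Goswami \cite{DG} proved that first passage percolation on the exponential of the planar Gaussian free field (GFF) has shortcuts whose effect on the distance exponent is at least of order $\gamma^{4/3}/\log\gamma^{-1}$ at high temperature. This ruled out the correction of order $\gamma^2$ predicted by Watabiki \cite{Wat}. They asked \cite[Question 1.5]{DG} whether their bound follows from the logarithmic covariance alone. In this article we answer that question, and we determine how small and how large the correction can be for a stationary field.

We begin with the definitions. Let $V_N=\{0,\dots,N-1\}^2$, and let $V_{N,\epsilon}$ consist of the vertices at distance at least $\epsilon N$ from its boundary. A centered Gaussian field $\varphi$ on $V_N$ is \emph{$K$-log-correlated} if
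\begin{equation}\label{eq:logcor}
\Big|\E\varphi(u)\varphi(v)-\log\frac{N}{1+|u-v|}\Big|\le K\qquad\text{for all }u,v\in V_N .
\end{equation}
It is \emph{stationary} if it is the restriction of a translation invariant Gaussian field on $\Z^2$. For $\gamma>0$, set
\[
D_\gamma(v,w)=\min_P\sum_{u\in P}e^{\gamma\varphi(u)},
\]
where $P$ runs over the nearest-neighbor paths from $v$ to $w$ in $V_N$. Our first result needs no isotropy, scale invariance, kernel representation or spatial mixing.

\begin{theorem}\label{thm:upper}
For every $K$ there are $c,\gamma_0>0$ with the following property. If $0<\gamma\le\gamma_0$, $0<\epsilon<1/2$ and $N\ge N_0(K,\gamma,\epsilon)$, then every stationary $K$-log-correlated field on $V_N$ satisfies
\[
\max_{v,w\in V_{N,\epsilon}}\E D_\gamma(v,w)\le N^{1-c\gamma^{3/2}/\log\gamma^{-1}} .
\]
\end{theorem}

The power $3/2$ cannot be lowered. Write
\[
\Lambda=\Lambda(\gamma)=\exp\sqrt{\log\gamma^{-1}},
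\]
so that $\Lambda=\gamma^{-o(1)}$ as $\gamma\to0$.

\begin{theorem}\label{thm:lower}
There are absolute constants $K_0,\gamma_0$ and stationary $K_0$-log-correlated fields $\varphi_N$ on $V_N$, not depending on $\gamma$, with the following property. For all $0<\gamma\le\gamma_0$ and $\epsilon>0$, with probability tending to $1$ as $N\to\infty$,
\[
D_\gamma(v,w)\ge N^{1-\gamma^{3/2}\Lambda^8}\qquad\text{for all }v,w\in V_N\text{ with }|v-w|\ge\epsilon N .
\]
\end{theorem}

In the opposite direction, a union bound gives $\min\varphi\ge-(2+o(1))\log N$ with high probability under \eqref{eq:logcor}. Hence macroscopic distances are always at least $N^{1-2\gamma-o(1)}$. The power of $\gamma$ in this bound is also attained.

\begin{theorem}\label{thm:other}
There are absolute constants $K_0,\gamma_0$ and stationary $K_0$-log-correlated fields on $V_N$, not depending on $\gamma$, such that for $0<\gamma\le\gamma_0$, $0<\epsilon<1/2$ and $N\ge N_0(\gamma,\epsilon)$,
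\[
\max_{v,w\in V_{N,\epsilon}}\E D_\gamma(v,w)\le N^{1-\gamma/\Lambda}.
\]
\end{theorem}

\subsection{Discussion on universality}

Since $\gamma^{3/2}\Lambda^8=o(\gamma^{4/3}/\log\gamma^{-1})$, Theorem~\ref{thm:lower} answers the question of Ding and Goswami in the negative. This remains so if their constants are allowed to depend on the field and not just on $K$.

On the other hand, Theorem~\ref{thm:upper} shows that their qualitative conclusion is universal among stationary fields. At high temperature the distance exponent is strictly less than $1$, and the correction is never of order $\gamma^2$. If distances are written as $N^{1-\gamma^{s+o(1)}}$, the three theorems say that for stationary fields
\[
1\le s\le 3/2,
\]
and that both endpoints occur.

Two things are not proved here. We obtain no new information on the exponent of the GFF itself. We are also unable to remove stationarity from Theorem~\ref{thm:upper}, because our proof describes the fine scales by a single norm, which would otherwise depend on the position.

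\begin{question}
Does Theorem~\ref{thm:upper} hold for every field satisfying \eqref{eq:logcor}?
\end{question}

\subsection{Further related works}

The closest earlier result is that of Ding and Zhang \cite{DZ}. For fixed $\gamma$ they constructed log-correlated fields whose distance exponent is arbitrarily close to $1$; see also \cite{DZZ}. In their examples $K$ tends to infinity as the exponent approaches $1$, so these examples do not decide the question of \cite{DG}, in which $K$ is fixed and $\gamma\to0$. For the GFF, the distance exponent is tied to the dimension of Liouville quantum gravity \cite{DGw,GP}, and the rescaled distances of the continuum model converge \cite{DDDF,GM}.

We borrow several ideas. Choosing between two sloped routes, one block of scales at a time, is the device of \cite{DG}. Our use of the area of a dual unit ball is suggested by the work of Burago and Ivanov \cite{BI} on the volume of periodic Finsler metrics. Comparing a path with its polygonal approximations, and charging its turns to its excess length, is done in related problems in \cite{LS,DW,OPW}. Superposing one-dimensional processes to build a planar field is Matheron's turning bands method \cite{Math}. The new ingredients are a potential on norms that decreases whatever the directions carried by the field, and a field whose directions rotate too fast for a path to follow.

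\subsection{Organization}

Section~\ref{sec:overview} explains the exponent $3/2$. The two examples are built in Section~\ref{sec:fields}. Section~\ref{sec:construction} contains the inductive construction of cheap paths. It is analyzed in Section~\ref{sec:analysis}, where Theorems~\ref{thm:upper} and \ref{thm:other} are proved. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} and relies only on Section~\ref{sec:fields}.

\section{An overview of the proof strategy}\label{sec:overview}

The following discussion is heuristic and is not used later. Consider one scale of the field, with wavelength $1$. A path that allows itself slopes of size $\theta$ increases its length by a fraction $\theta^2$. In return it can choose between two lanes of length $1/\theta$. Only waves whose crests make an angle at most $\theta$ with the path distinguish the two lanes. If these waves have variance $m$, the choice saves a fraction $\gamma\sqrt m$ of the weight.

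For an isotropic field $m\approx\theta$, and balancing $\theta^2$ against $\gamma\sqrt\theta$ gives the saving $\gamma^{4/3}$ of \cite{DG}. Suppose instead that all crests at this scale are parallel. Then a path within angle $\sqrt\gamma$ of the crests saves a fraction $\gamma$, and other paths save much less. If the crests have the same direction at every scale, a path can follow them and save $\gamma$ per scale. If they rotate from one scale to the next, a path is aligned with them at only a fraction $\sqrt\gamma$ of the scales, and it saves $\gamma^{3/2}$ per scale. A single direction per scale is not quite compatible with \eqref{eq:logcor}, so we use a very thin Cantor set of directions.

For Theorem~\ref{thm:upper} we must show that no arrangement of directions is worse. We record the cost of moving through the fine scales by a norm. A saving in one direction cuts a cap off the dual unit ball. If the cap has depth $\gamma$ and width $w$, the area drops by about $\gamma w$ and the perimeter by about $\gamma^2/w$. The sum is at least of order $\gamma^{3/2}$, whatever the shape of the ball. Our potential is therefore the area plus the squared perimeter.

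\subsection{Conventions and notation}

The letters $C,c$ denote positive constants that may change from line to line. They depend only on $K$, and they are absolute in Sections~\ref{sec:fields} and \ref{sec:lower}. We always assume that $\gamma$ is small in terms of these constants. We write $|\cdot|$ for the Euclidean norm, $B(x,r)$ for the closed ball, $e_t=(\cos t,\sin t)$ and $\sinc t=\sin t/t$. The lattice point obtained by rounding down the coordinates of $x$ is $[x]$. We use Dudley's entropy bound and the Borell--TIS inequality in their standard forms \cite{AT}.

\section{Two fields built from plane waves}\label{sec:fields}

Let $\beta_0,\beta_1,\dots$ be independent and uniform on $\{0,1\}$, and let $\varpi$ be the law of the angle $\frac\pi2\beta_0+\sum_{i\ge1}\beta_i4^{-i^2}$. Put $h(\delta)=\exp(-\sqrt{\log\delta^{-1}})$ for $0<\delta\le1$.

\begin{lemma}\label{lem:cantor}
For $0<\delta\le1/4$ the following hold.
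\begin{enumerate}
\item[(a)] Every interval of length $\delta$ has $\varpi$-mass at most $Ch(\delta)^{1/2}$.
\item[(b)] The support of $\varpi$ is covered by at most $4/h(\delta)$ disjoint intervals of length at most $\delta$.
\item[(c)] Both $[0,\delta]$ and $\frac\pi2+[0,\delta]$ have mass at least $h(\delta)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\ge1$, fixing $\beta_0,\dots,\beta_i$ confines the angle to one of $2^{i+1}$ intervals of equal mass. These have length at most $4^{-i^2}/8$, and their left endpoints are at least $4^{-i^2}/2$ apart. Take $i=\lfloor\sqrt{\log_4\delta^{-1}}\rfloor$. Then $h(\delta)\le2^{-i}\le2h(\delta)^{1/2}$. Generation $i$ gives (a), and generation $i+1$ gives (b) and (c).
\end{proof}

Fix a smooth $\chi\ge0$ supported in $[-\frac12,\frac12]$ with $\int\chi'^2=\log2$, and fix an angle $\alpha$. For $k\ge0$ let $\mathcal N_k$ be independent white noises with intensity $dt\,\varpi(d\omega)$. An \emph{elementary field of scale $k$} is a field of the form
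\begin{equation}\label{eq:elem}
U(x)=\int a(\omega)\,\chi^{(i)}\big(2^{-k}x\cdot e_{\omega+k\alpha}-t\big)\,\mathcal N_k(dt,d\omega),\qquad x\in\R^2,
\end{equation}
with $|a|\le1$ and $i\in\{0,1,2\}$. It is stationary and has a smooth version. Two elementary fields $U,U'$ of scale $k$ satisfy
\begin{gather}
\var U(x)\le C,\qquad \var(U(x)-U(y))\le C4^{-k}|x-y|^2,\label{eq:reg}\\
|\E U(x)U'(y)|\le Ch\big(2^k/|x-y|\big)^{1/2}\qquad\text{if }|x-y|\ge2^k.\label{eq:decay}
\end{gather}
For \eqref{eq:decay}, note that only the angles with $|(x-y)\cdot e_{\omega+k\alpha}|\le2^k$ contribute. Modulo $\pi$ they form an arc of length at most $\pi2^k/|x-y|$, so Lemma~\ref{lem:cantor}(a) applies.

Let $X_k$ be the field \eqref{eq:elem} with $a=1$ and $i=1$, and define
\begin{equation}\label{eq:field}
\varphi_N=\sum_{0\le k\le\log_2N}X_k .
\end{equation}
We take $\alpha=\pi\sqrt2$ in Theorem~\ref{thm:lower} and $\alpha=0$ in Theorem~\ref{thm:other}.

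\begin{lemma}
There is an absolute constant $K_0$ such that $\varphi_N$ is $K_0$-log-correlated on $V_N$ for all $\alpha$ and $N$.
\end{lemma}
\begin{proof}
Let $x$ be a difference of two points of $V_N$. If $2^k\ge|x|$, then $\E X_k(0)X_k(x)=\log2+O(2^{-k}|x|)$. There are $\log_2\frac N{1+|x|}+O(1)$ such terms in \eqref{eq:field}. By \eqref{eq:decay}, the other terms contribute at most $C\sum_{i\ge0}h(2^{-i})^{1/2}<\infty$ in absolute value.
\end{proof}

\section{Inductive construction of cheap paths}\label{sec:construction}

In this section and the next, $\varphi$ is any stationary $K$-log-correlated field on $V_N$. Its covariance is $\int e^{i\xi\cdot x}\sigma(d\xi)$ for a finite symmetric measure $\sigma$ on $[-\pi,\pi]^2$. We realize $\varphi$ as the restriction of the stationary Gaussian field on $\R^2$ with spectral measure $\sigma$. The components of this field on disjoint symmetric sets of frequencies are independent.

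\subsection{The spectral measure}

The next lemma says that each band of frequencies carries mass, and that this mass is not concentrated near a single line.

\begin{lemma}\label{lem:spectral}
There is $T=T(K)\ge6$ such that, for $T\le r\le N/T$, the annulus $\mathcal S(r)=\{1/(Tr)\le|\xi|\le T/r\}$ satisfies
\[
\sigma(\mathcal S(r))\le T,\qquad\sigma\{\xi\in\mathcal S(r):|\xi\cdot e|\ge1/(Tr)\}\ge1\quad\text{for every unit vector }e .
\]
\end{lemma}
\begin{proof}
Let $1\le m\le N/2$ be an integer. By \eqref{eq:logcor}, the averages of $\varphi$ over two adjacent $m\times m$ boxes differ by a variable of variance at most $C$. Write this variance in terms of $\sigma$ and add over the two coordinate directions. This gives $\int_{|\xi|_\infty\le\pi/m}m^2|\xi|^2d\sigma\le C$. Therefore
\begin{equation}\label{eq:shell}
\int_{|\xi|\le s}|\xi|^2d\sigma\le Cs^2\quad\text{and}\quad\sigma\{s/2<|\xi|\le s\}\le C\qquad\text{for all }s\ge1/N .
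\end{equation}
In particular $\sigma(\mathcal S(r))\le C\log T\le T$ if $T$ is large.

Let $\Gamma(x)=\int(1-\cos\xi\cdot x)\,d\sigma$. For $|x|\le N$, \eqref{eq:shell} gives $|\nabla\Gamma(x)|\le\int|\xi|\min(1,N|\xi|)\,d\sigma\le C$. Together with \eqref{eq:logcor}, this shows that
\[
|\Gamma(x)-\log(1+|x|)|\le C\qquad\text{for all }x\in\R^2\text{ with }|x|\le N/2 .
\]
Average this over $x\in[-s,s]^2$, where $1\le s\le N/4$. The resulting integrand $1-\sinc(s\xi_1)\sinc(s\xi_2)$ is nonnegative and at least $1-2/(s|\xi|)$. Using \eqref{eq:shell} we get
\begin{equation}\label{eq:high}
\sigma\{|\xi|>1/s\}\le\log s+C .
\end{equation}
Next average over $x=te$, with $t$ following the triangular density on $[-r,r]$. The integrand is now $1-\sinc^2(r\xi\cdot e/2)$, and so
\[
\int\min\big(1,r^2(\xi\cdot e)^2\big)\,d\sigma\ge\log r-C .
\]
Subtract \eqref{eq:high} with $s=r/T_1$. If $T_1=T_1(K)$ is large, the part of the last integral over $|\xi|\le T_1/r$ is at least $2$. Let $T\ge T_1$. By \eqref{eq:shell}, the frequencies with $|\xi|\le T_1/r$ and $|\xi\cdot e|<1/(Tr)$ contribute at most
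\[
\int_{|\xi|\le T_1/r}\min(T^{-2},r^2|\xi|^2)\,d\sigma\le CT^{-2}\log T .
\]
This is at most $1$ for large $T$, which proves the lemma.
\end{proof}

\subsection{Admissible norms}

Set $R_j=10\gamma^{-13j}$ and $r_j=\gamma^8R_j=\gamma^{-5}R_{j-1}$. Let $J$ be the largest integer with $R_J\le\gamma^4\epsilon N$. For $1\le j\le J$, Lemma~\ref{lem:spectral} applies to $r_j$, and the annuli $\mathcal S(r_j)$ are disjoint. Let $\psi_j$ be the component of $\varphi$ on $\mathcal S(r_j)$. Put $\phi_j=\psi_1+\dots+\psi_j$ and $\phi_0=0$. For a lattice path $P$, with vertices counted with multiplicity, define
\[
\wt_j(P)=\sum_{v\in P}\exp\Big(\gamma\phi_j(v)-\frac{\gamma^2}2\var\phi_j(v)\Big).
\]
If $P$ is determined by $\phi_{j-1}$, then $\E\wt_j(P)=\E\wt_{j-1}(P)$.

For a norm $\mu$ on $\R^2$, let $p(\mu)=\int_0^{2\pi}\mu(e_t)\,dt$. This is the perimeter of the dual unit ball, so
\[
p(\mu)/2\pi\le\max_t\mu(e_t)\le p(\mu)/4 .
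\]
We call $\mu$ \emph{$j$-admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\mu\ge\frac12\gamma^2p(\mu)\,|\cdot|$.
\item[(A2)] Whenever $R_j/2\le|x-y|\le R_j$, there is a lattice path $P$ from $[x]$ to $[y]$, determined by $\phi_j$ and contained in $B(x,\gamma^{-3}R_j)$, with $\E\wt_j(P)\le\mu(y-x)$.
\end{enumerate}
The norm $3|\cdot|$ is $0$-admissible.

A segment of length at least $R_j$ splits into equal pieces to which (A2) applies. A shorter vector is a sum of two vectors of length $R_j$. Hence any displacement $z$ can be realized at expected cost at most
\begin{equation}\label{eq:straight}
\mu(z)+p(\mu)R_j/2 ,
\end{equation}
by a path that stays within distance $2\gamma^{-3}R_j$ of the segment.

The inductive step chooses between the two ways around a parallelogram with sides $a$ and $b$. Given $\mu$ and $j$, define $G(a,b)\ge0$ by
\begin{equation}\label{eq:G}
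G(a,b)^2=\frac12\int_{\{\xi\in\mathcal S(r_j):\ |\xi\cdot a|\le1,\ |\xi\cdot b|\le1\}}\big(\mu(b)\,\xi\cdot a-\mu(a)\,\xi\cdot b\big)^2\,\sigma(d\xi).
\end{equation}

\begin{proposition}\label{prop:step}
Let $1\le j\le J$ and let $\mu$ be $(j-1)$-admissible. Let $(a_i,b_i)$ be at most $\gamma^{-2}$ pairs of vectors with lengths in $[R_{j-1},\gamma^{-3}r_j]$. Put
\begin{gather*}
c_i=\mu(a_i)+\mu(b_i)-\tfrac13\gamma\,G(a_i,b_i),\\
\tilde\mu(z)=\min\Big\{\mu(z_0)+\sum_i|s_i|c_i:\ z=z_0+\sum_is_i(a_i+b_i),\ s_i\in\R\Big\}.
\end{gather*}
Then $\tilde\mu$ is a norm with $\mu/2\le\tilde\mu\le\mu$, and the norm
\[
\mu_+=(1+C\gamma^2)\tilde\mu+\gamma^2p(\mu)|\cdot|
\]
is $j$-admissible.
\end{proposition}
\begin{proof}
Since $G(a,b)\le\sqrt T(\mu(a)+\mu(b))$, we have $c_i\ge\frac12(\mu(a_i)+\mu(b_i))$. This gives the first assertion. Condition (A1) for $\mu_+$ follows from $p(\mu_+)\le2p(\mu)$. We prove (A2) in two steps.

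\smallskip\noindent{\bf Step 1: one parallelogram.} Let $(a,b)=\pm(a_i,b_i)$. We realize the displacement $a+b$ at expected cost at most $(1+C\gamma^2)c_i$. We may assume that $G(a,b)>0$.

From the starting point, route $+$ follows $a$ and then $b$, and route $-$ follows $b$ and then $a$. Let $I_\pm$ be the integral of $\psi_j$ along route $\pm$ with respect to $\mu$-length. With $F(t)=(e^{it}-1)/(it)$, the Fourier multiplier of $I_+-I_-$ is, up to a phase,
\begin{multline*}
\mu(b)F(\xi\cdot b)(e^{i\xi\cdot a}-1)-\mu(a)F(\xi\cdot a)(e^{i\xi\cdot b}-1)\\
=iF(\xi\cdot a)F(\xi\cdot b)\big(\mu(b)\,\xi\cdot a-\mu(a)\,\xi\cdot b\big).
\end{multline*}
As $|F|\ge0.95$ on $[-1,1]$, the standard deviation $G'$ of $I_+-I_-$ is at least $G(a,b)$. Let $Y=(I_+-I_-)/G'$. We take route $+$ if $Y<0$ and route $-$ otherwise. We split the two sides of the chosen route into pieces and follow each piece by the path given by (A2) at stage $j-1$.

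Let $f(v)=\E Y\psi_j(v)$. By Lemma~\ref{lem:spectral}, $|f|\le C$ and $|\nabla f|\le C/r_j$. The Gaussian shift formula gives
\[
\E\Big[e^{\gamma\psi_j(v)-\frac{\gamma^2}2\var\psi_j(v)}\mathbf 1_{\{\pm Y<0\}}\Big]=\P\big(\pm(Y+\gamma f(v))<0\big)\le\frac12\mp\frac{\gamma f(v)}{\sqrt{2\pi}}+C\gamma^2 .
\]
The path following a piece is independent of $\psi_j$. It stays within distance $\gamma^{-3}R_{j-1}=\gamma^2r_j$ of the start of the piece, and $f$ varies by at most $C\gamma^2$ over that range. So we may replace $f(v)$ by the average of $f$ over the piece, after increasing $C$. Summing over the pieces of both routes, the expected cost is at most
\[
(1+C\gamma^2)(\mu(a)+\mu(b))-\frac\gamma{\sqrt{2\pi}}\,\E[Y(I_+-I_-)] .
\]
The last expectation equals $G'$, and the claim follows.

\smallskip\noindent{\bf Step 2: a general displacement.} Let $R_j/2\le|z|\le R_j$, and take a minimizing decomposition for $\tilde\mu(z)$. Round each $s_i$ toward zero to an integer. This changes $z_0$ by at most $2\gamma^{-5}r_j=2\gamma^3R_j$. Traverse the parallelograms by Step 1, and finish with \eqref{eq:straight} at stage $j-1$. The expected cost is at most
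\[
(1+C\gamma^2)\tilde\mu(z)+\tfrac12p(\mu)(\gamma^3R_j+R_{j-1})\le\mu_+(z).
\]
Finally,
\[
\mu(z_0)+\sum_i|s_i|(\mu(a_i)+\mu(b_i))\le2\tilde\mu(z)\le p(\mu)R_j/2 .
\]
By (A1) for $\mu$, the segments used have total Euclidean length at most $2\gamma^{-2}R_j$. Hence the path stays within distance $\gamma^{-3}R_j$ of its starting point.
\end{proof}

\begin{lemma}\label{lem:conclude}
Suppose that $\eta\ge\gamma^{7/4}$ and that some $J$-admissible norm $\mu$ has $p(\mu)\le C(1-\eta)^J$. Then, for $N\ge N_0(K,\gamma,\epsilon)$,
\[
\max_{v,w\in V_{N,\epsilon}}\E D_\gamma(v,w)\le N^{1-\eta/(20\log\gamma^{-1})}.
\]
\end{lemma}
\begin{proof}
Join $v$ to $w$ by \eqref{eq:straight} at stage $J$. The path stays in $V_N$ by the choice of $J$. It is determined by $\phi_J$, which is independent of $\varphi-\phi_J$. Therefore
\[
\E D_\gamma(v,w)\le e^{\gamma^2\var\varphi(0)/2}\,CNp(\mu)\le CN^{1+\gamma^2/2}(1-\eta)^J .
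\]
It remains to note that $J=\frac{\log N}{13\log\gamma^{-1}}+O_{\gamma,\epsilon}(1)$ and $\gamma^2\le\eta/(50\log\gamma^{-1})$.
\end{proof}

\section{Multi-scale analysis of the norms}\label{sec:analysis}

\subsection{A potential}

We identify a norm with the Lipschitz function $\mu(t)=\mu(e_t)$ on $\R/2\pi\Z$, which is the support function of the dual unit ball. We recall two standard facts \cite{Sch}. The distribution $S=\ddot\mu+\mu$ is a nonnegative measure of total mass $p(\mu)$, and the dual ball has area $\frac12\int(\mu^2-\dot\mu^2)\,dt$. Define
\[
\Psi(\mu)=\frac12\int(\mu^2-\dot\mu^2)\,dt+p(\mu)^2 .
\]
Then $p(\mu)^2\le\Psi(\mu)\le2p(\mu)^2$.

\begin{lemma}\label{lem:potential}
Let $\tilde\mu\le\mu$ be norms with $p(\mu)=1$. Put $g=\mu-\tilde\mu$ and $\nu=S+dt$. Then
\[
\Psi(\mu)-\Psi(\tilde\mu)\ge\frac12\int g\,d\nu+\frac12\int\dot g^2\,dt .
\]
\end{lemma}
\begin{proof}
Expanding the quadratic form and integrating by parts, the area decreases by exactly $\int g\,dS+\frac12\int(\dot g^2-g^2)\,dt$. The squared perimeter decreases by $(2-\int g)\int g\ge\int g$. Now use $0\le g\le1/4$.
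\end{proof}

\subsection{Choosing the parallelograms}

\begin{proposition}\label{prop:contract}
If $1\le j\le J$ and $\mu$ is $(j-1)$-admissible, then there is a $j$-admissible norm $\mu_+$ with $\Psi(\mu_+)\le(1-c\gamma^{3/2})\Psi(\mu)$.
\end{proposition}
\begin{proof}
We choose pairs for Proposition~\ref{prop:step} such that $\Psi(\tilde\mu)\le(1-c\gamma^{3/2})\Psi(\mu)$. This suffices, because passing from $\tilde\mu$ to $\mu_+$ increases $\Psi$ by at most $C\gamma^2p(\mu)^2$. The choice is unaffected by scaling $\mu$, so assume $p(\mu)=1$. Write $r=r_j$, and note that $\nu$ has total mass less than $8$.

\smallskip\noindent{\bf Step 1: the directions of the crests.} Let $y$ be a point of largest modulus in the dual ball, so that $|y|\ge1/2\pi$. Let $e$ be a unit vector orthogonal to $y$. Restrict $\sigma$ to $\{\xi\in\mathcal S(r):|\xi\cdot e|\ge1/(Tr)\}$. Let $m$ be the image of this restriction under the map sending $\xi$ to the angle $t\in[0,\pi)$ with $\xi\cdot e_t=0$. By Lemma~\ref{lem:spectral}, $m$ has total mass in $[1,T]$. For such $\xi$ and $t$,
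\begin{equation}\label{eq:notcheap}
\mu(t)\ge|y\cdot e_t|=|y|\,\frac{|\xi\cdot e|}{|\xi|}\ge\frac1{2\pi T^2}.
\end{equation}

\smallskip\noindent{\bf Step 2: sectors.} Let $\kappa=\kappa(K)>0$ be chosen in Step 3. Put $t_0=0$, and let $t_i$ be the smallest $t>t_{i-1}$ with
\[
(t-t_{i-1})\,\nu((t_{i-1},t])\ge\max\Big(\gamma^2,\ \kappa\gamma\sqrt{m([t_{i-1},t])}\Big).
\]
It exists because both sides are right-continuous, and the left side increases from $0$ to $\infty$ while the right side is bounded. We stop at the first $t_i\ge\pi$. Write
\[
\delta_i=t_i-t_{i-1},\qquad m_i=m([t_{i-1},t_i]),\qquad d_i=\max(\gamma^2,\kappa\gamma\sqrt{m_i}).
\]
By minimality of $t_i$,
\begin{equation}\label{eq:sector}
\delta_i\,\nu((t_{i-1},t_i))\le d_i\le\delta_i\,\nu((t_{i-1},t_i]).
\end{equation}
Since $\nu$ dominates Lebesgue measure, it follows that
\begin{equation}\label{eq:sector2}
\gamma^2/8\le\delta_i\le C\sqrt\gamma,\qquad\nu((t_{i-1},t_i])\ge\sqrt{d_i}\ge\gamma .
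\end{equation}
So there are at most $8/\gamma$ sectors, all within $[0,2\pi)$. Call $i$ \emph{heavy} if $d_i=\kappa\gamma\sqrt{m_i}$. Every other sector has $m_i\le\gamma^2/\kappa^2$, and hence
\begin{equation}\label{eq:heavy}
\sum_{i\text{ heavy}}m_i\ge1/2 .
\end{equation}

\smallskip\noindent{\bf Step 3: the saving in a heavy sector.} For each heavy $i$, let
\[
\ell=\frac r{T\delta_i},\qquad a=\ell e_{t_{i-1}},\qquad b=\ell e_{t_i}.
\]
By \eqref{eq:sector2}, these pairs are allowed in Proposition~\ref{prop:step}.

Consider a frequency $\xi$ counted in $m_i$. The numbers $\xi\cdot a$ and $\xi\cdot b$ have opposite signs, or one of them vanishes. Each has modulus at most $\ell|\xi|\delta_i\le1$. The sum of their moduli is at least $\frac2\pi\ell|\xi|\delta_i\ge\frac2{\pi T^2}$. Moreover $\mu(a),\mu(b)\ge c\ell$, by \eqref{eq:notcheap} and the bound $\delta_i\le C\sqrt\gamma$. Thus \eqref{eq:G} gives
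\[
G(a,b)\ge c_1\ell\sqrt{m_i},
\]
where $c_1$ depends only on $T$. We take $\kappa=c_1/9$, so that $\frac13\gamma G(a,b)\ge3\ell d_i$.

Let $s_i$ be the midpoint of the sector, so that $a+b=2\ell\cos(\delta_i/2)e_{s_i}$. From $\ddot\mu+\mu=S$ and \eqref{eq:sector},
\[
\mu(a)+\mu(b)-\mu(a+b)=\ell\int_{(t_{i-1},t_i)}\sin\Big(\frac{\delta_i}2-|t-s_i|\Big)S(dt)\le\frac{\ell d_i}2 .
\]
Therefore $\tilde\mu(a+b)\le\mu(a+b)-2\ell d_i$. With $g=\mu-\tilde\mu$, this gives $g(s_i)\ge d_i$.

\smallskip\noindent{\bf Step 4: the drop in potential.} We claim that for each heavy $i$,
\[
\int_{(t_{i-1},t_i]}g\,d\nu+\int_{t_{i-1}}^{t_i}\dot g^2\,dt\ge\frac12d_i^{3/2}.
\]
If $g\ge d_i/2$ on the whole sector, this follows from \eqref{eq:sector2}. Otherwise the sector contains an interval, of length $u$ say, on which $g\ge d_i/2$ and across which $g$ changes by at least $d_i/2$. The left side is then at least
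\[
\frac{d_iu}2+\frac{d_i^2}{4u}\ge\frac{d_i^{3/2}}{\sqrt2}.
\]
Summing the claim and using Lemma~\ref{lem:potential} and \eqref{eq:heavy}, we obtain
\[
\Psi(\mu)-\Psi(\tilde\mu)\ge\frac14(\kappa\gamma)^{3/2}\sum_{i\text{ heavy}}m_i^{3/4}\ge\frac14(\kappa\gamma)^{3/2}\Big(\sum_{i\text{ heavy}}m_i\Big)^{3/4}\ge c\gamma^{3/2}.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:upper} and \ref{thm:other}}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Proposition~\ref{prop:contract} $J$ times, starting from $3|\cdot|$. This yields a $J$-admissible norm with $p(\mu)^2\le\Psi(\mu)\le C(1-c\gamma^{3/2})^J$. Lemma~\ref{lem:conclude} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Take \eqref{eq:field} with $\alpha=0$. Suppose that a multiple $\mu$ of the $\ell^1$ norm is $(j-1)$-admissible; the norm $3|\cdot|_1$ starts the induction. Let $r=r_j$, and choose $k$ with $r\le2^k<2r$.

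The spectral measure of $X_k$ is the image of $\frac1{2\pi}|\zeta\hat\chi(\zeta)|^2d\zeta\,\varpi(d\omega)$ under $(\zeta,\omega)\mapsto2^{-k}\zeta e_\omega$. Its restriction to $(-\pi,\pi)^2$ is dominated by $\sigma$. Since $|\hat\chi|\ge c$ on $[-1,1]$, Lemma~\ref{lem:cantor}(c) gives
\[
\sigma\big\{\tfrac13\le2^k|\xi_2|\le1,\ 2^k|\xi_1|\le\gamma^2\big\}\ge c\,h(\gamma^2),
\]
and this set lies in $\mathcal S(r)$. Take $a=(\gamma^{-2}r,0)$ and $b=(0,\pm r)$. On the set above, $|\xi\cdot a|\le1$ and $\frac16\le|\xi\cdot b|\le1$, while $\mu(b)=\gamma^2\mu(a)$. Hence $G(a,b)\ge c\,h(\gamma^2)^{1/2}\mu(a)$.

Use these two pairs, and the two pairs with the coordinates exchanged, in Proposition~\ref{prop:step}. Averaging over the sign of $b$ gives
\[
\tilde\mu(a)\le\big(1+\gamma^2-c\gamma h(\gamma^2)^{1/2}\big)\mu(a),
\]
and the same bound holds on the other axis. By the triangle inequality, $\mu_+\le(1-\eta)\mu$ with $\eta=c\gamma h(\gamma^2)^{1/2}=c\gamma\Lambda^{-1/\sqrt2}$. So $(1-\eta)\mu$ is $j$-admissible. Lemma~\ref{lem:conclude} applies, and $\eta/(20\log\gamma^{-1})\ge\gamma/\Lambda$ for small $\gamma$.
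\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $\varphi_N$ be the field \eqref{eq:field} with $\alpha=\pi\sqrt2$. Since $|n\sqrt2-n'|\ge1/(3n)$ for all integers $n\ge1$ and $n'$, we have
\begin{equation}\label{eq:dioph}
\operatorname{dist}(n\alpha,\pi\Z)\ge1/n\qquad(n\ge1).
\end{equation}
The parameters of this section are
\[
\theta=\sqrt\gamma,\qquad M=\lceil8(\log\gamma^{-1})^2\rceil,\qquad L=2^M .
\]
For small $\gamma$ they satisfy $M\le\Lambda$, $L\ge\gamma^{-10}$ and $h(1/L)^{1/2}\le\gamma$.

\subsection{Decomposition of the field}

Cover the support of $\varpi$ by disjoint intervals $I$ of length at most $\theta$, as in Lemma~\ref{lem:cantor}(b), and pick $\omega_I\in I$. Define $f_{k,I}=e_{\omega_I+k\alpha}$. Let $X_{k,I}$ be the part of $X_k$ coming from $\omega\in I$, and let
\[
F_{k,I}(x)=2^k\int\mathbf 1_I(\omega)\,\chi\big(2^{-k}x\cdot e_{\omega+k\alpha}-t\big)\,\mathcal N_k(dt,d\omega).
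\]
Differentiating gives
\begin{equation}\label{eq:grad}
\nabla F_{k,I}=X_{k,I}\,f_{k,I}+\theta E_{k,I},
\end{equation}
where the two coordinates of $E_{k,I}$ are elementary fields of scale $k$. So are $X_{k,I}$, $2^{-k}F_{k,I}$ and the entries of $2^k\nabla^2F_{k,I}$.

\emph{Block $j$} consists of the pairs $(k,I)$ with $L^j\le2^k<L^{j+1}$. It has at most $4M/h(\theta)\le\Lambda$ elements. Let $Z_j(x)$ be the largest absolute value at $x$ of the elementary fields just listed, over all pairs in block $j$.

A \emph{$j$-cell} is a square of the grid of mesh $L^{j+2}$. For a $j$-cell $Q$ put $Z(Q)=\sup_QZ_j$, and call $Q$ \emph{rough} if $Z(Q)>M$. For a set $B$, let $W_j(B)$ be the maximum of $\sum Z(Q)^2$ over all families of at most $1/\gamma$ rough $j$-cells meeting $B$. Write $W_j(x)=W_j(B(x,2L^{j+3}))$.

\begin{lemma}\label{lem:rough}
With probability tending to $1$ as $N\to\infty$,
\begin{equation}\label{eq:good}
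\sum_{j:\,L^j\le N}W_j(x)\le C\log N\qquad\text{for all }x\in V_N .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:reg}, Dudley's bound and Borell--TIS, the supremum of an elementary field of scale $k$ over a square of side $2^k$ has uniformly Gaussian tails. In block $j$, a $j$-cell is covered by at most $L^4$ such squares. Hence $\E Z(Q)^2\le CM$.

Call $l\le1/\gamma$ cells $Q_1,\dots,Q_l$ \emph{spaced} if their mutual distances are at least $L^{j+2}$. The quantity $(\sum_iZ(Q_i)^2)^{1/2}$ is the supremum of $\sum_ia_iU_i(x_i)$ over unit vectors $a\in\R^l$, points $x_i\in Q_i$ and fields $U_i$ from our list. Its mean is at most $C\sqrt{lM}$. For spaced cells, \eqref{eq:decay} bounds the variance of each such sum by $C(1+l\,h(1/L)^{1/2})\le C$. Borell--TIS then gives
\[
\P\Big(\sum_iZ(Q_i)^2\ge t\Big)\le e^{-ct}\qquad\text{for }t\ge lM^2 .
\]
Any family of cells splits into four spaced families. At most $CL^2$ cells meet $B(x,2L^{j+3})$, and $l$ rough cells contribute at least $lM^2$. Therefore, for every $t>0$,
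\[
\P(W_j(x)\ge4t)\le\sum_{l\ge1}(CL^2)^le^{-c\max(t,\,lM^2)}\le e^{-ct/2}.
\]
So $\E e^{c'W_j(x)}\le2$ for an absolute constant $c'>0$. The variables $W_j(x)$ are independent for different $j$, and there are at most $1+\log_2N$ of them. Markov's inequality and a union bound over $x$ prove the lemma.
\end{proof}

From now on we fix a realization of the field satisfying \eqref{eq:good}. The rest of the argument is deterministic.

\subsection{A random descent along a path}

Let $P$ be a self-avoiding path in $V_N$ whose endpoints are at distance at least $\epsilon N$. Parametrize it at unit speed. In this section $J$ denotes the largest integer with $L^J\le\epsilon N$.

An \emph{$i$-piece} is a subpath that starts at some time and ends when it first reaches distance $L^i$ from its initial point. For $i\ge1$, the \emph{children} of an $i$-piece are the consecutive $(i-1)$-pieces that start from its initial time, as many as fit in it. The displacement that remains after the last child has length less than $L^{i-1}$. In particular there are at least $L$ children.

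Let $S_J$ be the $J$-piece starting at time $0$, and let $S_{i-1}$ be a uniformly chosen child of $S_i$. We write $\bE$ for the expectation over these choices and $\bE_i$ for the conditional expectation given $S_J,\dots,S_i$. Let $n_i$ be the number of children of $S_i$, and let $u_i$ be the unit vector from its initial point to its final point. Put
\[
\varepsilon_i=1-\frac L{n_i}+\frac1L,\qquad\Sigma=\sum_{i=1}^J\bE\varepsilon_i .
\]
The half-open time interval of $S_0$ has length at least $1$. Let $z$ be the vertex visited at its first integer time. Distinct choices of $S_0$ give distinct vertices, so
\[
\sum_{v\in P}e^{\gamma\varphi_N(v)}\ge\bE\Big[e^{\gamma\varphi_N(z)}\prod_{i=1}^Jn_i\Big].
\]
By Jensen's inequality and the bound $\log(n/L)\ge1-L/n$,
\begin{equation}\label{eq:jensen}
\log\sum_{v\in P}e^{\gamma\varphi_N(v)}\ge J\log L-\frac JL+\Sigma+\gamma\,\bE\varphi_N(z).
\end{equation}
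We will show that the excess length $\Sigma$ pays for almost all of the last term.

For a function $F$, let $s_i(F)$ be the increment of $F$ from the initial to the final point of $S_i$, divided by $L^i$. Suppose that $|\nabla F|\le A$ on a convex set containing $S_i$. Summing the increments over the children gives $|\bE_is_{i-1}(F)-\frac L{n_i}s_i(F)|\le A/L$. Hence
\begin{equation}\label{eq:mart}
|\bE_is_{i-1}(F)-s_i(F)|\le A\varepsilon_i .
\end{equation}
For linear $F$ this says that $|\bE_iu_{i-1}-u_i|\le\varepsilon_i$. By optional stopping, any two levels $\tau\ge\tau'$ that are stopping times for the descent satisfy
\begin{equation}\label{eq:turn}
\bE_\tau|u_{\tau'}-u_\tau|^2=2-2u_\tau\cdot\bE_\tau u_{\tau'}\le2\,\bE_\tau\sum_{\tau'<i\le\tau}\varepsilon_i .
\end{equation}

\subsection{The contribution of one block}

For $1\le j\le J-3$ and $(k,I)$ in block $j$, let $d_{k,I}=|u_{j+3}\cdot f_{k,I}|$. This number is small when the path is aligned with the crests of $X_{k,I}$. With sums over block $j$, define
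\[
\Phi_j=\sum_{(k,I)}X_{k,I},\qquad\mathcal R_j=\sum_{(k,I)}\min\Big(1,\frac\theta{d_{k,I}}\Big),\qquad\mathcal E_j=\bE_{j+3}\sum_{i=j}^{j+3}\varepsilon_i .
\]

\begin{lemma}\label{lem:block}
For $1\le j\le J-3$,
\[
\gamma\,|\bE_{j+3}\Phi_j(z)|\le\frac18\mathcal E_j+C\Lambda^3\gamma\,\mathcal R_j+\Lambda\gamma^{3/2}\,\bE_{j+3}W_j(z).
\]
\end{lemma}
\begin{proof}
We condition on $S_{j+3}$, and abbreviate $\bE=\bE_{j+3}$, $u=u_{j+3}$ and $\mathcal E=\mathcal E_j$. Note that $\mathcal E\ge1/L$. Let $B$ be the ball of radius $L^{j+3}$ around the initial point of $S_{j+3}$, and let $W=W_j(B)$. Then $B$ contains $S_{j+3}$, we have $W\le W_j(z)$, and $Z_j\le\max(M,\sqrt W)$ on $B$.

If $W\ge1/\gamma$, then $\gamma|\Phi_j(z)|\le\gamma\Lambda\sqrt W\le\Lambda\gamma^{3/2}W$, and we are done. So assume that $W<1/\gamma$. Then $Z_j\le1/\theta$ on $B$, and fewer than $1/\gamma$ rough cells meet $B$.

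\smallskip\noindent{\bf Step 1: the point $z$ is rarely in a rough cell.} Project the chords of the children of $S_{j+3}$ onto the direction $u$. Together they cover an interval of length at least $(L-1)L^{j+2}$. The children that meet a given cell project into an interval of length $6L^{j+2}$. Hence at least $L-7/\gamma$ children meet no rough cell. The probability that $z$ lies in a rough cell is therefore at most $\varepsilon_{j+3}+7/(\gamma L)$. It follows that
\begin{equation}\label{eq:zeta}
\zeta:=\big(\bE Z_j(z)^2\big)^{1/2}\le\big(2M^2+\mathcal E/\gamma\big)^{1/2}\le2\Lambda+\sqrt{\mathcal E}/\theta .
\end{equation}

Fix $(k,I)$ in block $j$, and drop these indices from $X,F,E,f,d$. Since the block has at most $\Lambda$ elements, it suffices to prove that
\begin{equation}\label{eq:component}
\gamma|\bE X(z)|\le\frac{\mathcal E}{8\Lambda}+C\Lambda^3\gamma\min(1,\theta/d).
\end{equation}

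\smallskip\noindent{\bf Step 2: the aligned case $d<\Lambda^2\theta$.} By \eqref{eq:zeta},
\[
\gamma|\bE X(z)|\le\gamma\zeta\le2\Lambda\gamma+\theta\sqrt{\mathcal E}\le\frac{\mathcal E}{8\Lambda}+4\Lambda\gamma .
\]
This implies \eqref{eq:component}, because $\min(1,\theta/d)\ge\Lambda^{-2}$.

\smallskip\noindent{\bf Step 3: the case $d\ge\Lambda^2\theta$.} Here the path crosses the crests, and $X$ is nearly a derivative along it. On $B$ we have
\[
|F|\le L^{j+1}/\theta,\qquad|\nabla F|\le C/\theta,\qquad\|\nabla^2F\|\le CL^{-j}/\theta .
\]
The first bound gives $|s_{j+3}(F)|\le2\mathcal E/\theta$. Applying \eqref{eq:mart} four times then gives $|\bE s_{j-1}(F)|\le C\mathcal E/\theta$. The third bound gives
\[
|s_{j-1}(F)-u_{j-1}\cdot\nabla F(z)|\le\frac C{L\theta}\le\frac{C\mathcal E}\theta .
\]
So $|\bE[u_{j-1}\cdot\nabla F(z)]|\le C\mathcal E/\theta$. On the other hand, by \eqref{eq:grad},
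\[
u_{j-1}\cdot\nabla F=(u\cdot f)X+\theta\,u\cdot E+(u_{j-1}-u)\cdot\nabla F ,
\]
and $\bE|u_{j-1}-u|^2\le2\mathcal E$ by \eqref{eq:turn}. The Cauchy--Schwarz inequality and \eqref{eq:zeta} now yield
\[
d\,|\bE X(z)|\le\frac{C\mathcal E}\theta+C\zeta\big(\theta+\sqrt{\mathcal E}\big)\le\frac{C\mathcal E}\theta+C\Lambda^2\theta .
\]
Multiplying by $\gamma/d$, we get $\gamma|\bE X(z)|\le C\mathcal E/\Lambda^2+C\Lambda^2\gamma\theta/d$. This implies \eqref{eq:component}.
\end{proof}

\subsection{The path cannot follow the rotation}

\begin{lemma}\label{lem:resonance}
With $\Delta=\Lambda^3\theta$,
\[
\sum_{j=1}^{J-3}\bE\mathcal R_j\le C\Lambda\Big(1+JM\Delta+\frac\Sigma{\Delta^2}\Big).
\]
\end{lemma}
\begin{proof}
Go through the blocks $j=J-3,\dots,1$ in this order and group them into runs. Start a new run at $j$ in either of two cases:
\begin{itemize}
\item the current run already has $\lfloor1/(M\Delta)\rfloor$ blocks;
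\item $u_{j+3}$ is at distance more than $\Delta/8$ from its value at the start of the current run.
\end{itemize}
The first case occurs at most $2JM\Delta$ times. The levels $j+3$ at which runs start are stopping times for the descent. Summing \eqref{eq:turn} over the runs shows that the second case occurs at most $128\Sigma/\Delta^2$ times in expectation.

Fix a run and an interval $I$. The scales $k$ in the run differ by at most $1/\Delta$. By \eqref{eq:dioph}, the angles of the vectors $f_{k,I}$ are $\Delta$-separated modulo $\pi$. Within the run, the angle of $u_{j+3}$ stays within $\Delta/4$ of its first value. So the angles from $u_{j+3}$ to $f_{k,I}$, as $k$ varies in the run, are $\Delta/2$-separated modulo $\pi$. Therefore
\[
\sum_{k\text{ in the run}}\min\Big(1,\frac\theta{d_{k,I}}\Big)\le C\Big(1+\frac\theta\Delta\log\frac1\Delta\Big)\le C .
\]
There are at most $\Lambda$ intervals $I$, and the lemma follows.
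\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Only $O_\epsilon(1)$ blocks that meet the sum \eqref{eq:field} lie outside the range $1\le j\le J-3$. By \eqref{eq:good}, each of them contributes at most $\Lambda(M+\sqrt{C\log N})$ to $|\varphi_N(z)|$.

Each $\varepsilon_i$ occurs in at most four of the $\mathcal E_j$, so $\sum_j\bE\mathcal E_j\le4\Sigma$. Combining Lemmas~\ref{lem:block} and \ref{lem:resonance} with \eqref{eq:good}, we obtain
\[
\gamma|\bE\varphi_N(z)|\le\frac\Sigma2+C\Lambda^4\gamma\Big(JM\Delta+\frac\Sigma{\Delta^2}\Big)+C\Lambda\gamma^{3/2}\log N+o(\log N).
\]
The error term is uniform in $P$. We have $C\Lambda^4\gamma/\Delta^2=C\Lambda^{-2}\le1/2$ and $JM\le C\log N$. Hence
\[
\gamma|\bE\varphi_N(z)|\le\Sigma+C\Lambda^7\gamma^{3/2}\log N+o(\log N).
\]
Insert this into \eqref{eq:jensen}. The terms $\Sigma$ cancel. Since $L^J\ge\epsilon N/L$ and $J/L\le\gamma^2\log N$, we conclude that
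\[
\log\sum_{v\in P}e^{\gamma\varphi_N(v)}\ge\big(1-C\Lambda^7\gamma^{3/2}-o(1)\big)\log N .
\]
For small $\gamma$ and large $N$, the right side is at least $(1-\Lambda^8\gamma^{3/2})\log N$. On the event \eqref{eq:good}, this holds simultaneously for all self-avoiding paths whose endpoints are at distance at least $\epsilon N$. The minimum defining $D_\gamma$ is attained by a self-avoiding path, so the theorem follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} R. J. Adler and J. E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{BI} D. Burago and S. Ivanov. On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume. \emph{Ann. of Math.} 156, 2002.
\bibitem{DDDF} J. Ding, J. Dub\'edat, A. Dunlap and H. Falconet. Tightness of Liouville first passage percolation for $\gamma\in(0,2)$. \emph{Publ. Math. IH\'ES} 132, 2020.
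\bibitem{DG} J. Ding and S. Goswami. Upper bounds on Liouville first passage percolation and Watabiki's prediction. \emph{Comm. Pure Appl. Math.} 72, 2019.
\bibitem{DGw} J. Ding and E. Gwynne. The fractal dimension of Liouville quantum gravity: universality, monotonicity, and bounds. \emph{Comm. Math. Phys.} 374, 2020.
\bibitem{DRZ} J. Ding, R. Roy and O. Zeitouni. Convergence of the centered maximum of log-correlated Gaussian fields. \emph{Ann. Probab.} 45, 2017.
\bibitem{DW} J. Ding and M. Wirth. Correlation length of the two-dimensional random field Ising model via greedy lattice animal. \emph{Duke Math. J.} 172, 2023.
\bibitem{DZZ} J. Ding, O. Zeitouni and F. Zhang. On the Liouville heat kernel for $k$-coarse MBRW. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{DZ} J. Ding and F. Zhang. Non-universality for first passage percolation on the exponential of log-correlated Gaussian fields. \emph{Probab. Theory Related Fields} 171, 2018.
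\bibitem{GM} E. Gwynne and J. Miller. Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$. \emph{Invent. Math.} 223, 2021.
\bibitem{GP} E. Gwynne and J. Pfeffer. Bounds for distances and geodesic dimension in Liouville first passage percolation. \emph{Electron. Commun. Probab.} 24, 2019.
\bibitem{Kahane} J.-P. Kahane. Sur le chaos multiplicatif. \emph{Ann. Sci. Math. Qu\'ebec} 9, 1985.
\bibitem{LS} T. Leighton and P. Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica} 9, 1989.
\bibitem{Math} G. Matheron. The intrinsic random functions and their applications. \emph{Adv. in Appl. Probab.} 5, 1973.
\bibitem{OPW} F. Otto, M. Palmieri and C. Wagner. On minimizing curves in a Brownian potential. Preprint, 2025.
\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition. Cambridge University Press, 2014.
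\bibitem{Wat} Y. Watabiki. Analytic study of fractal structure of quantized surface in two-dimensional quantum gravity. \emph{Progr. Theoret. Phys. Suppl.} 114, 1993.
\end{thebibliography}
\end{document}
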